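\documentclass[a4paper,onecolumn,10pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[cmex10]{amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{On multifold packings of radius-$r$ balls:\\ approaching the sphere-packing bound with bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\boldmath\bf
A code is a $\lambda$-fold $r$-packing, or is list decodable from $r$ errors with list size $\lambda$, if no radius-$r$ ball contains more than $\lambda$ codewords. Its density is the ratio of its size to the sphere-packing bound. For fixed $r$ and $\lambda$ and growing length, random coding gives vanishing density, and the binary BCH codes give density $1/r!$. For all sufficiently large lengths, we (a) construct $\lambda$-fold $r$-packings of density $1-O(\lambda^{-1/(r+3)})$ in binary Hamming graphs for $r\le 7$, and in $2^\nu$-ary Hamming graphs for $r\le 3$; (b) obtain density $2^{-r}(1-O(\lambda^{-1/(r+3)}))$ for every alphabet and every radius; (c) obtain density $1-O(\lambda^{-1/(r+3)})$ for Lee balls and limited-magnitude balls of every radius in $\ZZ^n$; (d) attain, in the same sense and for every $r$, the Johnson bound for $\lambda$-fold packings of $(w-r)$-subsets by $w$-subsets, for all $w=o(n)$. The main tool is a nonlinear syndrome that separates all patterns of few errors but responds to a single error by an affine function of its locator.
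\end{abstract}

%==========================================================
\section{Introduction}

A code corrects $r$ errors exactly when the radius-$r$ balls centered at its codewords are disjoint, and a comparison of volumes limits the size of such a code. If $r$ is fixed and the length grows, the known codes stay far from this limit, except for the first few values of $r$. For instance, the balls of a binary BCH code fill only about a $1/r!$ part of the space. One can relax the problem by letting the balls overlap up to $\lambda$ times, which corresponds to a decoder that outputs a list of at most $\lambda$ candidates \cite{Elias}. In this paper, we show that a list size independent of the length is enough to remove the factor $r!$. For Lee balls and several other kinds of balls, the volume bound is then attained asymptotically for every $r$. For Hamming balls, we attain it for small $r$ over alphabets of size $2^\nu$ and come within the factor $2^r$ in general.

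The \emph{Hamming graph} $H(n,q)$ has the vertex set $\ZZ_q^n$, and two words are adjacent if they differ in one coordinate. A set $C$ of its vertices is a \emph{$\lambda$-fold $r$-packing} if every radius-$r$ ball contains at most $\lambda$ elements of $C$. As in \cite{KP}, the largest size of such a packing is denoted by $P_q^\lambda(n,r)$; all packings in this paper are sets, without repeated words. The sphere-packing bound reads
\begin{equation}\label{eq:spb}
P_q^\lambda(n,r)\le \lambda q^n/|B_r|,\qquad |B_r|=\sum_{i=0}^r\binom ni(q-1)^i,
\end{equation}
and we measure its quality by the quantity
$$
\delta_q(r,\lambda)=\liminf_{n\to\infty}\frac{P_q^\lambda(n,r)\,|B_r|}{\lambda q^n}\le 1 .
$$
More generally, let $\BB$ be a subset of a finite abelian group $A$. A set $C\subset A$ is a \emph{$\lambda$-fold $\BB$-packing} if $|C\cap(y+\BB)|\le\lambda$ for every $y$ in $A$. Its \emph{density} is $|C|\,|\BB|/(\lambda|A|)$, which is at most $1$. The \emph{Lee weight} of an element of $\ZZ_N$ is the least absolute value of its integer representatives, and the Lee weight of a word is the sum of the Lee weights of its entries.

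Most earlier work on list decoding concerns a radius proportional to the length, see, e.g., \cite{Blin}. Krotov and Potapov \cite{KP} raised the question of the asymptotics of multifold packings with a fixed radius and studied the case $r=1$. In this case, Kabatiansky and Panchenko \cite{KabPan} proved that $\delta_q(1,1)=1$ for every prime power $q$, and the parameters of the packings that meet \eqref{eq:spb} exactly are known for such $q$ \cite{Kro}. For $r\ge2$, there are two standard sources of packings.

The first source is error-correcting codes, since a union of $\lambda$ disjoint translates of such a code is a $\lambda$-fold packing of the same density. At suitable lengths, the limiting density is $1$ for the binary Preparata codes ($r=2$), $2/3$ for the Goethals codes ($r=3$), and $1/r!$ for the binary BCH codes, see \cite[Ch.~9, 15]{MWS}. For $r\ge4$, we know of no earlier binary construction that exceeds $1/r!$ with bounded $\lambda$. Over a general alphabet, the best known $2$-error-correcting codes have density $\exp(-O(\sqrt{\log n}))$, and for $r\ge3$ a power of $n$ is lost \cite{Yek}. The codes for the Lee metric and the constant-weight codes that come from Bose--Chowla sets \cite{BC,GS} also lose a factor of order $r!$, up to terms exponential in $r$.

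The second source is random coding \cite{Elias}. It gives density close to $1$ if $\lambda$ is a large multiple of $\log n$, but only density of order $n^{-r/\lambda}$ if $\lambda$ is fixed. For limited-magnitude balls, Wei, Wang, and Schwartz \cite{WWS} similarly obtained density $\Omega(n^{-\varepsilon})$ with bounded multiplicity. The earlier result closest in spirit to ours concerns sums of two elements: Cilleruelo, Ruzsa, and Vinuesa \cite{CRV} showed that generalized Sidon sets in cyclic groups approach the counting bound as the permitted number of representations grows.

The factor $r!$ arises in the algebraic constructions because a syndrome determines a polynomial of degree $r$, and only one polynomial in $r!$ splits into linear factors. We avoid this by using checks for which a typical pattern of $r$ errors is found from a \emph{linear} system over $\FF_2$. The number of solutions of such a system can be made independent of the syndrome. The checks must still distinguish the nontypical patterns, because every codeword is exposed to all of them. The main new ingredient of the paper is a syndrome that has both properties. The number of solutions for the nontypical patterns is then bounded by the random algebraic method of Bukh \cite{Bukh}, in the form given by Bukh and Conlon \cite{BukhConlon}.

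In Section~\ref{s:ham}, we state the bounds for Hamming graphs and derive them from a general theorem on packings in $\ZZ_N^n$. In Section~\ref{s:syn}, we construct the syndrome. In Section~\ref{s:dens}, we prove the general theorem. In Section~\ref{s:other}, we apply it to Lee balls, limited-magnitude balls, and constant-weight codes. We close the introduction with two averaging arguments that will be used several times.

\begin{proposition}\label{p:avg}
Let $C$ be a $\mu$-fold $\BB$-packing in a finite abelian group $A$, and let $|C|\ge\rho|A|$, $\rho\ge0$.

{\rm(i)} For every $X\subset A$, some translate of $C$ contains at least $\rho|X|$ elements of $X$.

{\rm(ii)} For every positive integer $h$, there is an $h\mu$-fold $\BB$-packing of size at least $(1-(1-\rho)^h)|A|$.
\end{proposition}
\begin{IEEEproof}
A uniformly random translate of $C$ contains a given element with probability at least $\rho$. Take one such translate for (i), and the union of $h$ independent ones for (ii).
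\end{IEEEproof}

If $X$ is the set of words whose last coordinates are zero, then (i) allows us to \emph{shorten} a packing without decreasing the proportion of codewords.

%==========================================================
\section{Multifold $r$-packings in Hamming graphs}\label{s:ham}

In this section, we formulate the main results and reduce the Hamming case to a statement about balls of a more general form.

\begin{theorem}\label{th:ham}
For all integers $q\ge2$ and $r\ge1$, there is a constant $K$ such that the following holds for every $\lambda$.
\begin{enumerate}
\item[\rm(a)] If $q=2$ and $r\le7$, or $q$ is a power of $2$ and $r\le3$, then
$$\delta_q(r,\lambda)\ge 1-K\lambda^{-1/(r+3)}.$$
\item[\rm(b)] In all cases,
$$\delta_q(r,\lambda)\ge 2^{-r}\bigl(1-K\lambda^{-1/(r+3)}\bigr).$$
\end{enumerate}
\end{theorem}

So, in case (a), we have $\lim_{\lambda\to\infty}\delta_q(r,\lambda)=1$. In case (b), the constant $2^{-r}$ exceeds the BCH constant $1/r!$ for every $r\ge4$, by a factor that grows superexponentially in $r$. It is also valid for all large lengths and all alphabets.

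A \emph{shape of radius $r$} over $\ZZ_N$ (or over $\ZZ$) is a finite set $S$ of tuples of nonzero elements that contains the empty tuple, is closed under permuting the entries of a tuple, and has $r\ge1$ as the largest length of a tuple. The corresponding \emph{ball} $\BB_n(S)$ consists of the words of length $n$ whose sequence of nonzero entries belongs to $S$. If $S$ contains exactly $\kappa$ tuples of length $r$, then $|\BB_n(S)|=(1+o(1))\kappa\binom nr$ as $n\to\infty$.

\begin{theorem}\label{th:main}
Let $N=2^\nu$, $\nu\ge1$, and let $S$ be a shape of radius $r$ over $\ZZ_N$. Assume that $r\le3$ or that every tuple in $S$ has Lee weight less than $2N$. Then there is a constant $K$ such that, for every $\lambda$ and all $n\ge n_0(S,\lambda)$, the group $\ZZ_N^n$ contains a $\lambda$-fold $\BB_n(S)$-packing of density at least $1-K\lambda^{-1/(r+3)}$.
\end{theorem}

The proof of Theorem~\ref{th:main} occupies the next two sections.

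\begin{IEEEproof}[Proof of Theorem~\ref{th:ham}]
(a) If $q$ is a power of $2$ and $r\le3$, we take $N=q$ and let $S$ consist of all tuples of at most $r$ nonzero elements. Then $\BB_n(S)$ is the Hamming ball.

If $q=2$ and $r\le7$, we take $N=4$ and let $S$ consist of all tuples of nonzero elements with total Lee weight at most $r$; note that $r<2N$. The Gray map $0\mapsto00$, $1\mapsto01$, $2\mapsto11$, $3\mapsto10$ is an isometry from $\ZZ_4^n$ with the Lee metric onto $H(2n,2)$, see \cite{HKCSS}. This gives the claim for even lengths. The odd lengths are obtained by shortening.

(b) Let $N$ be a power of $2$ larger than $2r(q-1)$, and let $S$ consist of all tuples of length at most $r$ with entries $\pm1,\ldots,\pm(q-1)$. The hypothesis of Theorem~\ref{th:main} is satisfied, and $|\BB_n(S)|=(1+o(1))2^r|B_r|$. We identify the vertices of $H(n,q)$ with the box $X=\{0,\ldots,q-1\}^n\subset\ZZ_N^n$. The radius-$r$ ball of $H(n,q)$ with center $y$ lies in $y+\BB_n(S)$. Hence, every translate of a $\lambda$-fold $\BB_n(S)$-packing meets $X$ in a $\lambda$-fold $r$-packing. It remains to apply Proposition~\ref{p:avg}(i).
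\end{IEEEproof}

We have not been able to remove the factor $2^{-r}$ in general. Remark~\ref{r:eight} below shows where the present construction stops.

\begin{problem}
Is it true that $\lim_{\lambda\to\infty}\delta_q(r,\lambda)=1$ for all $q$ and $r$?
\end{problem}

%==========================================================
\section{A syndrome with affine increments}\label{s:syn}

In this section, $N=2^\nu\ge2$ is fixed, $\FF$ is the field of order $Q=2^k$ with $k>5N$, and the coordinates of words are indexed by the elements of $\FF$. We denote by $\ee_x$ the word with $1$ in the coordinate $x$ and $0$ elsewhere. A map between vector spaces over $\FF$ is called \emph{affine} if it is the sum of a constant and an $\FF_2$-linear map.

\begin{theorem}\label{th:syn}
There is a map $F:\ZZ_N^{\FF}\to\FF^D$, where $D$ depends only on $N$, with the following properties for every word $y$.
\begin{enumerate}
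\item[\rm(i)] For any $c_1,\ldots,c_t\in\ZZ_N$, every coordinate of
$$F(y+c_1\ee_{x_1}+\ldots+c_t\ee_{x_t})-F(y)$$
is a polynomial over $\FF$ in $x_1,\ldots,x_t$, of degree less than $2^{5N}$ in each variable.
\item[\rm(ii)] For every $c\in\ZZ_N$, the map $x\mapsto F(y+c\,\ee_x)-F(y)$ is affine.
\item[\rm(iii)] If a nonzero word $d$ has at most $7$ nonzero entries or has Lee weight less than $4N$, then $F(y+d)\ne F(y)$.
\end{enumerate}
\end{theorem}

We first define $F$. Let $R=\FF[Z]/(Z^Q-Z)$ be the ring of all functions $\FF\to\FF$. Each element of $R$ is uniquely represented by a polynomial of degree less than $Q$, and $[Z^j]$ denotes the coefficient of $Z^j$ in this polynomial. For $x\in\FF$, put
$$\Lambda_x=\Tr(xZ)=\sum_{a=0}^{k-1}x^{2^a}Z^{2^a}\in R .$$
Then $\Lambda_{x+x'}=\Lambda_x+\Lambda_{x'}$, and $\Lambda_x$ takes only the values $0$ and $1$. The latter fact gives, for every integer $c$, the identity
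\begin{equation}\label{eq:key}
(1+T\Lambda_x)^c=1+\tau_c\Lambda_x,\qquad \tau_c=(1+T)^c-1\in T\,\FF_2[[T]],
\end{equation}
in the ring of power series $R[[T]]$. The right-hand side is affine in $x$ for all $c$, positive or negative; this is the point of the construction.

For an integer word $y\in\ZZ^{\FF}$, put $|y|=\sum_x y_x$ and
$$\sigma_y=\prod_{x\in\FF}(1+T\Lambda_x)^{y_x}=\sum_{l\ge0}\sigma_{y,l}T^l .$$
Clearly, $\sigma_{y,0}=1$ and $\sigma_{y+d}=\sigma_y\sigma_d$. By \eqref{eq:key}, for $l\ge1$, the element $\sigma_{y,l}$ is a sum of nonempty products of at most $l$ factors $\Lambda_x$ with $y_x\ne0$. Write $\langle\xi,x\rangle$ for $\Tr(\xi x)$ regarded as the integer $0$ or $1$. Evaluating at $Z=\xi$, we get
\begin{equation}\label{eq:W}
\sigma_y(\xi)=(1+T)^{W_y(\xi)},\qquad W_y(\xi)=\sum_x y_x\langle\xi,x\rangle\in\ZZ .
\end{equation}

Let $J$ be the set of positive integers whose binary ones all lie in the positions $N,\ldots,5N-1$. The coordinates of $F(y)$ are
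\begin{itemize}
\item $[Z^j]\sigma_{y,l}$, for $1\le l<N$ and $j\in J$;
\item $[Z^j]\sigma_{y,N}$, for all $j\in J$ that have at least two binary ones;
\item the coefficients of $T,\ldots,T^{N-1}$ in $(1+T)^{|y|}\in\FF_2[[T]]$.
\end{itemize}
Adding $N$ to $y_x$ multiplies $(1+T)^{|y|}$ by $1+T^N$ and $\sigma_y$ by $1+T^N\Lambda_x$. This does not change $\sigma_{y,l}$ for $l<N$, and it adds to $\sigma_{y,N}$ only monomials $Z^{2^a}$. So, $F(y)$ depends only on $y\bmod N$, as required.

\begin{example}
If $y$ is the characteristic word of a set $X\subset\FF$, then
$$[Z^3]\sigma_{y,2}=\Bigl(\sum_{x\in X}x\Bigr)^3+\sum_{x\in X}x^3 .$$
This expression appears in the description of the Preparata codes by Baker, van Lint, and Wilson \cite{BLW}. Adding an element $x$ to $X$ changes it by $s^2x+sx^2$, where $s$ is the sum of the elements of $X$. The map $F$ extends this behavior to checks of higher degree.
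\end{example}

The proof of the theorem needs two facts about coefficients in $R$.

\begin{lemma}\label{l:digits}
Let $1\le p\le N$, $a_1,\ldots,a_p\in\{0,\ldots,k-1\}$, and $j\in J$. Assume that $Z^{2^{a_1}+\ldots+2^{a_p}}=Z^j$ in $R$. Then all $a_i$ are less than $5N$. Moreover, $j$ has at most $p$ binary ones, and if it has exactly $p$, then $a_1,\ldots,a_p$ are their positions, in some order.
\end{lemma}
\begin{IEEEproof}
The hypothesis says that $2^{a_1}+\ldots+2^{a_p}\equiv j\pmod{Q-1}$. While the sum has two equal terms $2^a$, we replace them by the single term $2^{(a+1)\bmod k}$. This preserves the congruence and reduces the number of terms. After at most $p-1$ steps, we have a sum of distinct powers. It lies between $1$ and $Q-1$, so it is the binary expansion of $j$. This proves the last sentence of the lemma. Each $a_i$ has been increased modulo $k$ at most $N-1$ times and has arrived at one of $N,\ldots,5N-1$. Hence, $a_i<5N$.
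\end{IEEEproof}

Recall that the \emph{Moore matrix} $(b_i^{2^a})_{1\le i\le h,\ 0\le a<h}$ is nonsingular if $b_1,\ldots,b_h\in\FF$ are linearly independent over $\FF_2$ \cite[Lemma~3.51]{LN}.

\begin{lemma}\label{l:moore}
Let $b_1,\ldots,b_h\in\FF$, $h\le4N$, be linearly independent over $\FF_2$. Let $\phi$ be a multilinear polynomial over $\FF_2$ in $h$ variables, of degree $p$, where $1\le p\le N$. Then $[Z^j]\,\phi(\Lambda_{b_1},\ldots,\Lambda_{b_h})\ne0$ for some $j\in J$ with exactly $p$ binary ones.
\end{lemma}
\begin{IEEEproof}
The matrix $M=(b_i^{2^a})_{1\le i\le h,\ N\le a<N+h}$ is the Moore matrix of $b_1^{2^N},\ldots,b_h^{2^N}$, so it is nonsingular. Take a $p$-subset $A$ of $\{N,\ldots,N+h-1\}$ and put $j=\sum_{a\in A}2^a$. By Lemma~\ref{l:digits}, the product $\prod_{i\in I}\Lambda_{b_i}$ does not contain $Z^j$ if $|I|<p$. If $|I|=p$, then its coefficient at $Z^j$ is the permanent of the submatrix $M_{I,A}$, which equals the determinant in characteristic $2$. Hence,
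$$[Z^j]\,\phi(\Lambda_{b_1},\ldots,\Lambda_{b_h})=\sum_{|I|=p}\phi_I\det M_{I,A},$$
where $\phi_I$ are the coefficients of $\phi$ in degree $p$, not all zero. The matrix of all $p\times p$ minors of a nonsingular matrix is nonsingular. So, the sum is nonzero for some $A$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:syn}]
We replace $y$ and the $c_i$ by integer representatives.

(i), (ii) Let $y'=y+c_1\ee_{x_1}+\ldots+c_t\ee_{x_t}$. The value $|y'|$ does not depend on $x_1,\ldots,x_t$, so the last $N-1$ coordinates of $F(y')-F(y)$ are constants. By \eqref{eq:key},
$$\sigma_{y'}=\sigma_y\prod_{i=1}^t(1+\tau_{c_i}\Lambda_{x_i}).$$
Therefore, for $1\le l\le N$, the difference $\sigma_{y',l}-\sigma_{y,l}$ is a linear combination, with coefficients independent of the $x_i$, of the elements $\sigma_{y,l'}\prod_{i\in I}\Lambda_{x_i}$, where $I\ne\emptyset$ and $l'+|I|\le l$. Expanding all factors $\Lambda$, including those in $\sigma_{y,l'}$, we obtain a sum of monomials
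$$\gamma\prod_{i\in I}x_i^{2^{a_i}}\cdot Z^E .$$
Here $\gamma$ does not depend on the $x_i$, and $E$ is a sum of at most $N$ powers $2^a$, $0\le a<k$, among which are the $2^{a_i}$, $i\in I$. By Lemma~\ref{l:digits}, only the monomials with all $a_i<5N$ contribute to the coefficient at $Z^j$, $j\in J$. This proves (i). If $t=1$, then $I=\{1\}$, and each of these coefficients has the form $\sum_a\gamma_ax_1^{2^a}$. This proves (ii).

(iii) Assume that $F(y+d)=F(y)$. We represent $d$ by an integer word with the same support. The support has fewer than $4N$ elements; let $b_1,\ldots,b_h$ be a basis of its $\FF_2$-span. We will use the following fact: if $w$ is a nonzero integer and $2^v$ is the largest power of $2$ dividing $w$, then $(1+T)^w=1+T^{2^v}+(\text{higher terms})$ over $\FF_2$. From the last $N-1$ coordinates of $F$, we see that $N$ divides $|d|$.

For $l\ge1$, the element $\sigma_{d,l}$ is a multilinear polynomial over $\FF_2$ in $\Lambda_{b_1},\ldots,\Lambda_{b_h}$, of degree at most $l$ and with no constant term. If $l\le N$ and $\sigma_{d,1}=\ldots=\sigma_{d,l-1}=0$, then $\sigma_{y+d}=\sigma_y\sigma_d$ gives
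$$\sigma_{y+d,l}-\sigma_{y,l}=\sigma_{d,l}.$$
So, the coefficients of $\sigma_{d,l}$ that are recorded in $F$ vanish. By Lemma~\ref{l:moore} and induction on $l$, we have $\sigma_{d,l}=0$ for $1\le l<N$. By the same lemma, $\sigma_{d,N}$ has degree at most $1$; that is, $\sigma_{d,N}=\Lambda_{x_0}$ for some $x_0\in\FF$, possibly zero. Put $d'=d-N\ee_{x_0}$. Then $\sigma_{d'}\equiv1\pmod{T^{N+1}}$, and \eqref{eq:W} shows that
\begin{equation}\label{eq:div}
W_{d'}(\xi)\equiv0\pmod{2N}\quad\text{for all }\xi\in\FF,\qquad |d'|\equiv0\pmod N .
\end{equation}

For $p\ge1$ and $\xi_1,\ldots,\xi_p\in\FF$, expanding the product $\prod_i\bigl(1-(-1)^{\langle\xi_i,x\rangle}\bigr)$ gives
$$2^{p-1}\langle\xi_1,x\rangle\cdots\langle\xi_p,x\rangle=\sum_{\emptyset\ne I\subset\{1,\ldots,p\}}(-1)^{|I|-1}\Bigl\langle\sum_{i\in I}\xi_i,\ x\Bigr\rangle .$$
Together with \eqref{eq:div}, this yields
\begin{equation}\label{eq:div2}
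2^{p-1}\sum_x d'_x\,\langle\xi_1,x\rangle\cdots\langle\xi_p,x\rangle\equiv0\pmod{2^{\nu+1}} .
\end{equation}
Let $2^v$ be the largest power of $2$ that divides all entries of $d$. Since $d\ne0$ in $\ZZ_N^{\FF}$, we have $v\le\nu-1$. The integer words $d/2^v$ and $d'/2^v$ reduce modulo $2$ to the same nonzero binary word $g$. By \eqref{eq:div}, $g$ has even weight. By \eqref{eq:div2}, $g$ is orthogonal to every product of $p$ linear functions, $1\le p\le\nu-v+1$. So, $g$ belongs to the dual of the Reed--Muller code of order $\nu-v+1$, and its weight is at least $2^{\nu-v+2}\ge8$ \cite[Ch.~13]{MWS}. Every entry of $d$ on the support of $g$ has Lee weight at least $2^v$. Thus, $d$ has at least $8$ nonzero entries and Lee weight at least $2^{\nu+2}=4N$, contrary to the hypothesis.
\end{IEEEproof}

\begin{remark}\label{r:eight}
The bounds in (iii) are sharp for this map. If $A$ is an affine $3$-dimensional $\FF_2$-subspace of $\FF$, then adding $N/2$ to all coordinates in $A$ does not change $F$. For $N=4$, it follows that the $Q/4$ words obtained from $y$ by adding $2$ on the cosets of a fixed $2$-dimensional subspace have the same syndrome. They are at Lee distance $8$ from $y$. This is why Theorem~\ref{th:ham}(a) ends at $r=7$.
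\end{remark}

%==========================================================
\section{Packings of density close to one}\label{s:dens}

In this section, we prove Theorem~\ref{th:main}. We fix $N$ and $S$ satisfying its hypothesis and denote by $\kappa$ the number of $r$-tuples in $S$. The constants below depend only on $N$ and $S$, unless a dependence on $m$ is indicated. We first treat the lengths of the form $mQ$.

\begin{proposition}\label{p:block}
There is a constant $K_0$ with the following property. Let $m\ge2r$ be an integer, let $2^u$ be the least power of $2$ with $2^u\ge m^2$, and let $G=\kappa\binom mr$. If $Q=2^k$ is sufficiently large in terms of $m$, then $\ZZ_N^{mQ}$ contains a $\mu$-fold $\BB_{mQ}(S)$-packing $C$ with
$$\mu=\Bigl\lfloor\Bigl(1+\frac{K_0}m\Bigr)2^uG\Bigr\rfloor,\qquad |C|\ge\Bigl(1-\frac{K_0}m\Bigr)\frac{2^u}{Q^r}\,N^{mQ}.$$
\end{proposition}

\subsection{The checks and the types of errors}

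We index the coordinates by $\{1,\ldots,m\}\times\FF$, so that a word $y$ consists of $m$ \emph{blocks} $y^1,\ldots,y^m\in\ZZ_N^{\FF}$. We write $\BB$ for $\BB_{mQ}(S)$ and put
$$\Phi(y)=\bigl(F(y^1),\ldots,F(y^m)\bigr)\in\FF^{mD}.$$
Two distinct elements of $\BB$ differ in some block by a nonzero word that has at most $6$ nonzero entries (if $r\le3$) or Lee weight less than $4N$. By Theorem~\ref{th:syn}(iii),
\begin{equation}\label{eq:inj}
\text{$\Phi$ is injective on $y+\BB$ for every word $y$.}
\end{equation}

Let $s=2r+1$, and let $A_0,\ldots,A_{s-1}$ be independent uniformly random $r\times mD$ matrices over $\FF$. Define
$$\Theta(w)=\sum_{i=0}^{s-1}A_i\,w^{(2^i)},\qquad \Psi(y)=\Theta(\Phi(y))\in\FF^r,$$
where $w^{(2^i)}$ is the coordinatewise power. The map $\Theta$ is $\FF_2$-linear.

A \emph{type} is a sequence $\alpha=((a_1,c_1),\ldots,(a_t,c_t))$ with $1\le a_1\le\ldots\le a_t\le m$ and $(c_1,\ldots,c_t)\in S$. A tuple $x\in\FF^t$ is \emph{admissible} for $\alpha$ if the pairs $(a_i,x_i)$ are distinct. In this case, the word
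$$b_\alpha(x)=c_1\ee_{(a_1,x_1)}+\ldots+c_t\ee_{(a_t,x_t)}$$
belongs to $\BB$, and every element of $\BB$ arises in this way. A type is \emph{generic} if $t=r$ and $a_1<\ldots<a_r$; then all tuples are admissible. There are exactly $G$ generic types and at most $2rN^rm^{r-1}$ other types.

For a word $y$ and a type $\alpha$, put
$$\Delta_{y,\alpha}(x)=\Psi(y+b_\alpha(x))-\Psi(y)=\Theta\bigl(\Phi(y+b_\alpha(x))-\Phi(y)\bigr).$$
This map depends on $y$ only through the blocks $y^{a_1},\ldots,y^{a_t}$. By Theorem~\ref{th:syn}(i), it is a polynomial map of degree at most $r2^{5N+2r}$. By Theorem~\ref{th:syn}(ii), for a generic type it is an affine map $\FF^r\to\FF^r$.

\subsection{Bounding the fibers}

We use the following consequence of the Lang--Weil estimate. A variety defined over $\FF_Q$ has \emph{complexity at most $M$} if it is the common zero set of at most $M$ polynomials over $\FF_Q$, of degree at most $M$, in at most $M$ variables.

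\begin{lemma}[{\cite[Lemma~2.7]{BukhConlon}}]\label{l:gap}
For every $M$, there is a constant $L$ such that the following holds for all sufficiently large prime powers $Q$. If $V$ and $V'$ are varieties of complexity at most $M$ defined over $\FF_Q$, then $|V(\FF_Q)\setminus V'(\FF_Q)|$ is at most $L$ or at least $Q/2$.
\end{lemma}

The inadmissible tuples form the zero set of the product of the differences $x_i-x_{i'}$ over all $i<i'$ with $a_i=a_{i'}$. So, there is a constant $L$, \emph{independent of $m$}, such that every equation $\Delta_{y,\alpha}(x)=z$ has at most $L$ or at least $Q/2$ admissible solutions. We call a word $y$ \emph{tame} if the first alternative holds for all types $\alpha$ and all $z\in\FF^r$.

\begin{lemma}\label{l:indep}
Let $Q\ge2^s$. If $w_1,\ldots,w_s\in\FF^{mD}$ are linearly independent over $\FF_2$, then $\Theta(w_1),\ldots,\Theta(w_s)$ are independent and uniformly distributed in $\FF^r$.
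\end{lemma}
\begin{IEEEproof}
There are $2^s-1<Q$ nonzero $\FF_2$-combinations of the $w_i$, and a random $\FF$-linear functional vanishes at each of them with probability $1/Q$. Hence, there is an $\FF$-linear functional $\ell$ such that $\ell(w_1),\ldots,\ell(w_s)$ are linearly independent over $\FF_2$. Their Moore matrix is nonsingular, so a function of the form $\sum_{i<s}p_i\,\ell(w)^{2^i}$ can take any prescribed values at $w_1,\ldots,w_s$. Such a function has the form of a coordinate of $\Theta$. Therefore, the linear map from $(A_0,\ldots,A_{s-1})$ to $(\Theta(w_1),\ldots,\Theta(w_s))$ is surjective, and the claim follows.
\end{IEEEproof}

\begin{lemma}\label{l:tame}
For every word $y$, the probability that $y$ is not tame is $O_m(Q^{-r-1})$.
\end{lemma}
\begin{IEEEproof}
Fix $\alpha$ and $z$. Let $X$ be the set of the vectors $\Phi(y+b_\alpha(x))-\Phi(y)$ over all admissible $x$. This set is not random, and $|X|\le Q^r$. Let $Y$ be the number of $\FF_2$-independent ordered $s$-tuples of elements of $X$ all of which are mapped to $z$ by $\Theta$. By Lemma~\ref{l:indep}, the expectation of $Y$ is at most $Q^{rs}Q^{-rs}=1$.

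Assume that $\Delta_{y,\alpha}(x)=z$ has at least $Q/2$ admissible solutions. At most $r!$ tuples $x$ give the same word $b_\alpha(x)$. So, by \eqref{eq:inj}, at least $Q/(2\,r!)$ elements of $X$ are mapped to $z$. Choosing independent vectors from them one at a time, we get, for large $Q$,
$$Y\ge\Bigl(\frac Q{2\,r!}-2^s\Bigr)^s\ge\Bigl(\frac Q{4\,r!}\Bigr)^s .$$
By Markov's inequality, this happens with probability $O(Q^{-s})$. There are $O_m(Q^r)$ pairs $(\alpha,z)$, and $s=2r+1$.
\end{IEEEproof}

\subsection{The construction}

Let $U$ be a uniformly random $\FF_2$-subspace of $\FF^r$ of dimension $u$, independent of $\Theta$. For a generic type $\alpha$, denote by $V_{y,\alpha}$ the image of the linear part of $\Delta_{y,\alpha}$. We say that $\alpha$ is \emph{regular at $y$} if $V_{y,\alpha}+U=\FF^r$. In this case, $\Delta_{y,\alpha}$ induces a surjective affine map $\FF^r\to\FF^r/U$. Hence,
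\begin{equation}\label{eq:flat}
\text{the preimage of every coset of $U$ under $\Delta_{y,\alpha}$ has exactly $2^u$ elements.}
\end{equation}
A word $y$ is called \emph{good} if
\begin{itemize}
\item all words of $y-\BB$, including $y$ itself, are tame, and
\item at most $G/m$ generic types are not regular at $y$.
\end{itemize}

\begin{IEEEproof}[Proof of Proposition~\ref{p:block}]
\emph{Most words are good.} Fix $y$. Since $|\BB|=O_m(Q^r)$, Lemma~\ref{l:tame} shows that the first condition fails with probability $O_m(1/Q)$, which is at most $1/m$ for large $Q$.

Now fix a map $\Theta$ for which $y$ is tame, and let $\alpha$ be generic. The linear part of $\Delta_{y,\alpha}$ has a kernel of size at most $L$. So, $V_{y,\alpha}$ has index at most $L$ in $\FF^r$ and lies in fewer than $L$ hyperplanes over $\FF_2$. The type $\alpha$ is irregular only if one of these hyperplanes contains $U$, and each of them does so with probability at most $2^{-u}$. Thus, the expected number of irregular generic types is at most $LG2^{-u}\le LG/m^2$. By Markov's inequality, the second condition fails with probability at most $L/m$.

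Consequently, we can fix $\Theta$ and $U$ so that the proportion of good words is at least $1-(L+1)/m$. The subspace $U$ has $Q^r/2^u$ cosets. For one of them, say $z+U$, the set
$$C=\{\,y:\ y\text{ is good and }\Psi(y)\in z+U\,\}$$
has at least $(1-(L+1)/m)\,2^uQ^{-r}N^{mQ}$ elements.

\emph{The multiplicity of $C$.} Let $y$ be an arbitrary word, not necessarily good, and assume that $y+\BB$ contains a codeword $y'$. Then $y\in y'-\BB$, so $y$ is tame. The words $y$ and $y'$ differ in at most $r$ blocks. At most $r\kappa\binom{m-1}{r-1}=r^2G/m$ generic types involve one of these blocks, and every other generic type is regular at $y$ if and only if it is regular at $y'$. Since $y'$ is good, at most $(r^2+1)G/m$ generic types are irregular at $y$.

Every codeword in $y+\BB$ has the form $y+b_\alpha(x)$, where $x$ is admissible and
$$\Delta_{y,\alpha}(x)\in z-\Psi(y)+U .$$
For a regular generic type, there are $2^u$ such $x$, by \eqref{eq:flat}. For any other type, there are at most $L2^u$, because $y$ is tame. Hence,
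$$|C\cap(y+\BB)|\le2^u\Bigl(G+L(r^2+1)\frac Gm+2LrN^rm^{r-1}\Bigr).$$
As $G\ge(m/r)^r$ and $L$ does not depend on $m$, this is at most $(1+K_0/m)2^uG$ for a suitable constant $K_0\ge L+1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
We may assume that $\lambda$ is large, since the claim is trivial for bounded $\lambda$ and a large $K$. Put $m_0=\lfloor\lambda^{1/(r+3)}\rfloor$. For large $n$, choose $Q=2^k$ with $m_0\le n/Q<2m_0$, and let $m=\lceil n/Q\rceil$. Then $m_0\le m\le2m_0$, and $Q\to\infty$ as $n\to\infty$.

We shorten the packing from Proposition~\ref{p:block} to length $n$. This gives a $\mu$-fold $\BB_n(S)$-packing in which the proportion of codewords is at least
$$\rho=(1-K_0/m)\,2^uQ^{-r}.$$
We have $\mu=O(m_0^{r+2})=O(\lambda/m_0)$, so $h=\lfloor\lambda/\mu\rfloor$ satisfies $h\ge(1-O(1/m_0))\lambda/\mu$. By Proposition~\ref{p:avg}(ii), there is a $\lambda$-fold $\BB_n(S)$-packing in which the proportion of codewords is at least
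$$1-(1-\rho)^h\ge h\rho\,(1-h\rho).$$
Here $h\rho\to0$ as $n\to\infty$. Finally, $n\ge(m-1)Q$ implies
$$|\BB_n(S)|\ge\kappa\binom{m-1}rQ^r=\Bigl(1-\frac rm\Bigr)GQ^r .$$
So, for large $n$, the density of the last packing is at least
$$\frac{h\rho\,(1-h\rho)\,|\BB_n(S)|}\lambda\ge\Bigl(1-O\Bigl(\frac1{m_0}\Bigr)\Bigr)\frac{2^uG}\mu\ge1-O\bigl(\lambda^{-1/(r+3)}\bigr).$$
\end{IEEEproof}

%==========================================================
\section{Lee balls, limited-magnitude balls, and constant-weight codes}\label{s:other}

In this section, we consider settings in which Theorem~\ref{th:main} gives the sharp constant for every radius.

\subsection{Packings of $\ZZ^n$}

Multifold packings of $\ZZ^n$ are defined as for finite groups. The density of a periodic $\lambda$-fold $\BB$-packing is the proportion of codewords multiplied by $|\BB|/\lambda$, and it is at most $1$.

\begin{corollary}\label{c:Zn}
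For every shape $S$ of radius $r$ over $\ZZ$, there is a constant $K$ such that, for every $\lambda$ and all $n\ge n_0(S,\lambda)$, there is a periodic $\lambda$-fold $\BB_n(S)$-packing of $\ZZ^n$ of density at least $1-K\lambda^{-1/(r+3)}$.
\end{corollary}
\begin{IEEEproof}
Let $N$ be a power of $2$ that is more than twice the sum of the absolute values of the entries of any tuple in $S$. The reduction modulo $N$ is injective on $\BB_n(S)$, and the reduced shape satisfies the hypothesis of Theorem~\ref{th:main}. The preimage in $\ZZ^n$ of the resulting packing has the same multiplicity and density.
\end{IEEEproof}

The corollary applies to the Lee ball $\{x:\sum_i|x_i|\le r\}$, for which the usual construction from Bose--Chowla sets \cite{BC} has limiting density $2^r/((2r+1)\,r!)$. It also applies to the limited-magnitude ball, which consists of the words with at most $r$ nonzero entries, all between $-k_-$ and $k_+$. For this ball, the density $\Omega(n^{-\varepsilon})$ of the bounded-multiplicity packings in \cite{WWS} is replaced by $1-\varepsilon$. The packings in \cite{WWS} are lattices, while ours need not be. By Theorem~\ref{th:main} itself, the same density is attained by Lee balls in $\ZZ_N^n$ whenever $N$ is a power of $2$ and $r<2N$.

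\subsection{Constant-weight codes}

Denote by $D_\lambda(n,w,r)$ the largest number of distinct $w$-subsets of an $n$-set such that every $(w-r)$-subset lies in at most $\lambda$ of them. For $\lambda=1$, this is the largest size of a constant-weight code with distance $2r+2$. Counting the $(w-r)$-subsets gives the Johnson bound
\begin{equation}\label{eq:john}
D_\lambda(n,w,r)\le\lambda\binom nw\Big/\binom{n-w+r}r .
\end{equation}
For fixed $w$, this bound is asymptotically tight by the theorem of R\"odl \cite{Rodl}. For general $w$, the construction of Graham and Sloane \cite{GS} gives $(1-o(1))\binom nw/n^r$ subsets when $\lambda=1$, which is smaller than \eqref{eq:john} by the factor $r!$ if $w=o(n)$.

\begin{corollary}\label{c:cw}
For every $r\ge1$, there is a constant $K$ such that, for every $\lambda$, all $n\ge n_0(r,\lambda)$, and all $w$ with $r\le w\le n$,
$$D_\lambda(n,w,r)\ge\bigl(1-K\lambda^{-1/(r+3)}\bigr)\,\lambda\binom nw\Big/\binom nr .$$
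In particular, for $w=o(n)$, the bound \eqref{eq:john} is attained up to the factor $1-O(\lambda^{-1/(r+3)})-o(1)$.
\end{corollary}
\begin{IEEEproof}
Let $S$ consist of the all-one tuples of length at most $r$, and let $N>r$ be a power of $2$. Then $|\BB_n(S)|=(1+o(1))\binom nr$. We apply Theorem~\ref{th:main}, and then Proposition~\ref{p:avg}(i) to the set $X$ of all $0,1$-words of weight $w$. If a $(w-r)$-subset has the characteristic word $y$, then all its supersets in $X$ lie in $y+\BB_n(S)$. So, at most $\lambda$ of them are chosen. The factor $1+o(1)$ is absorbed by increasing $K$.
\end{IEEEproof}

All our bounds need $\lambda$ to be larger than a constant depending on the radius, and they give nothing new for unique decoding.

\begin{problem}
For a given $r\ge4$, what is the least $\lambda$ such that $\delta_2(r,\lambda)>1/r!$\,? Is there a fixed $\lambda$ such that $\delta_2(3,\lambda)=1$?
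\end{problem}

\end{document}
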